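\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sExt}{\mathscr{E}\!xt}
\newcommand{\me}{\widetilde{\alpha}_f}

\begin{document}

\title[Generation level and duality for log forms]{Generation level, minimal exponent, and duality for log forms}
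\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Musta\c{t}\u{a} and Popa that bounds the generation level of the Hodge filtration on $\shO_X[1/f]f^{-\alpha}$ by means of the minimal exponent of $f$. The wedge product of log forms on a resolution exchanges the twists $\alpha$ and $1-\alpha+\epsilon$, and this reduces the theorem to the fact that $\shO_X/(f)$ has projective dimension one. Nearby cycles and duality for Hodge modules are not needed. The bound for nearby and vanishing cycles follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a regular function on a smooth $n$-dimensional complex variety $X$, defining a nonzero reduced divisor $D$. For each rational number $\alpha$, the $\Dmod_X$-module
$$\Mmod_\alpha=\Mmod(f^{-\alpha}):=\shO_X[1/f]f^{-\alpha}$$
has a Hodge filtration $F_k\Mmod_\alpha$, $k\ge0$, provided by Saito's theory. One says that it is \emph{generated at level $\ell$} if
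$$F_q\Mmod_\alpha=F_1\Dmod_X\cdot F_{q-1}\Mmod_\alpha\quad\text{for all}\quad q>\ell.$$
Musta\c{t}\u{a} and Popa \cite{MP4} bounded this level using the \emph{minimal exponent} $\me$, which is minus the largest root of $b_f(s)/(s+1)$, where $b_f$ is the Bernstein--Sato polynomial. The purpose of this note is to give a simpler proof of their theorem.

\medskip
\noindent{\bf Generation level and local vanishing.}
The statement is the following.

\begin{introtheorem}[{\cite[Theorem~E]{MP4}}]\label{thmA}
If $D$ is singular and $\alpha\in(0,1]$ is rational,\footnote{The filtered module $\Mmod_\alpha$ depends only on $\alpha$ modulo the integers, so every twist is covered. The formula for the level requires a normalization of $\alpha$, and this is the one under which it is proved in \cite{MP4}.} then the Hodge filtration on $\Mmod(f^{-\alpha})$ is generated at level $n-\lceil\me+\alpha\rceil$.
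\end{introtheorem}

Taking $\alpha=1$ and working locally, one gets the level $n-1-\lceil\widetilde\alpha_D\rceil$ for $\shO_X(*D)$, for any singular reduced divisor $D$; this is \cite[Theorem~A]{MP4}. Isolated quasihomogeneous singularities had been treated earlier by Saito \cite{Sai09} for $\alpha=1$, and by Zhang \cite{Zha} for all $\alpha$.

Fix a log resolution $\mu\colon Y\to X$ of $(X,D)$ that is an isomorphism over $U=X\smallsetminus D$, and put $G=\mu^*D$ and $E=G_{\rm red}$. For rational $\gamma>0$ we write
$$\Omega^p_\gamma:=\Omega_Y^p(\log E)\otimes\shO_Y(-\lceil\gamma G\rceil).$$
Theorem~\ref{thmA} is proved together with a local vanishing theorem, whose case $p=n-q$ is \cite[Corollary~F]{MP4}.

\begin{introtheorem}\label{thmB}
Under the hypotheses of Theorem~\ref{thmA}, for every $p$ we have
$$R^q\mu_*\Omega^p_\alpha=0\quad\text{for}\quad q>n-\lceil\me+\alpha\rceil.$$
\end{introtheorem}

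\noindent{\bf Nearby and vanishing cycles.}
Let $\iota\colon X\hookrightarrow X\times\CC$ be the graph embedding of $f$. In \cite{MP4}, Theorem~\ref{thmA} is deduced from the next result, about the $V$-filtration on $\iota_+\shO_X$. Here it comes last, as an application of Theorem~\ref{thmB}.

\begin{introtheorem}[{\cite[Theorem~H]{MP4}}]\label{thmC}
If $D$ is singular and $\alpha\in[0,1]$ is rational, then the Hodge filtration on $\Gr_V^\alpha(\iota_+\shO_X)$ is generated at level $n-\lceil\me+\alpha\rceil+1$.
\end{introtheorem}

\noindent{\bf The method.}
Duality turns generators of high level into information about the lowest steps of the filtration on the dual module, an idea due to Saito \cite{Sai94}. The dual of $\Mmod_\alpha$ is in general not a localization, and the proof in \cite{MP4} works instead with nearby cycles, which are self-dual. It computes the lowest steps of their Hodge filtration, treats the unipotent and non-unipotent parts by different criteria, and then returns to $\Mmod_\alpha$ by d\'evissage along the $V$-filtration.

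Our observation is that generation only concerns the graded de Rham complex, and that the dual of this complex does come from a localization, with a perturbed twist. Indeed, if $\beta=1-\alpha+\epsilon$, then
$$\lceil\alpha G\rceil+\lceil\beta G\rceil=G+E,$$
so the vector bundles $\Omega^p_\alpha$ and $\Omega^{n-p}_\beta$ are Serre dual. The functional equation for $b_f$ shows that the Hodge filtration on $\Mmod_\beta$ starts out as the pole order filtration. The graded pieces of the latter are $\shO_X$ and $\shO_D$, and the theorem follows, for all $\alpha$ at once, from their projective dimensions.

From Hodge theory we quote two descriptions of the filtration on $\Mmod_\gamma$: Saito's defining formula (\ref{eq_def}), and the computation (\ref{eq_log}) on a log resolution. Neither involves the minimal exponent, and both also underlie \cite{MP4}. Apart from the rationality and negativity of the roots of $b_f$, every property of $\me$ that we use is proved below, including the bound $\me\le n/2$.

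\medskip
\noindent{\bf Related work.}
Lemmas~\ref{lem_ev} and \ref{lem_pole} are known from \cite{MP3}; we include their proofs because they are short. The vanishing of $\sExt$ sheaves for $\shO_D$ and its subsheaves, which ends our argument, is borrowed from \cite[\S4]{MP4}, where it is applied to unipotent nearby cycles. Chen, Dirks and Musta\c{t}\u{a} \cite[Theorem~1.7]{CDM} extended the case $\alpha=1$ to local complete intersections, and Dakin \cite{Dak} gave versions involving the weight filtration. Both papers use duality for Hodge modules and the graded pieces of the $V$-filtration.

Chen and Musta\c{t}\u{a} \cite{CM} apply Grothendieck duality to twisted log forms in their birational description of $\me$, which they obtain through nearby cycles. Their Theorem~1.1 and Corollary~1.3 give $R^q\mu_*\Omega_\alpha^p=0$ for $q\ge1$ and $p<\me+\alpha-1$. Together with \cite[Corollary~C]{MP2}, this covers Theorem~\ref{thmB} for $p+q\neq n$; the case needed for Theorem~\ref{thmA} is $p+q=n$. Finally, perturbing a $\QQ$-divisor before rounding is a standard device in vanishing theorems, see \cite{EV}. Its counterpart for Hodge modules is the semicontinuity theorem of Davis and Vilonen \cite[Theorem~3.4]{DV} for $!$- and $*$-extensions, which explains Proposition~\ref{prop_dual} conceptually but is not used here.

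\section{Preliminaries}

\subsection{Hodge filtration and pole order filtration}\label{scn_V}
We first recall the definition of the Hodge filtration; see \cite[\S2]{MP2} and \cite[\S2]{DY} for details. Let $t$ be the coordinate on $\CC$, and $s=-\partial_tt$. For $\gamma\in\QQ$ we have
$$\iota_+\Mmod_\gamma=\bigoplus_{j\ge0}\Mmod_\gamma\,\partial_t^j\delta,\qquad
F_{k+1}\iota_+\Mmod_\gamma=\bigoplus_{j\ge0}F_{k-j}\Mmod_\gamma\,\partial_t^j\delta,$$
with the same indexing as in \cite{MP4}. Following Malgrange, we identify $\iota_+\Mmod_\gamma$ with $\shO_X[1/f,s]f^{s-\gamma}$ by
$$u\,\partial_t^j\delta\longmapsto(-1)^js(s-1)\cdots(s-j+1)\,uf^{s-j}.$$
Then $t$ acts bijectively, by the substitution $s\mapsto s+1$. The $V$-filtration on this module is the unique decreasing, exhaustive, discrete and left continuous $\QQ$-indexed filtration by coherent $\Dmod_X\langle s,t\rangle$-submodules such that, for all $\lambda$, we have $tV^\lambda=V^{\lambda+1}$ and $s+\lambda$ is nilpotent on $\Gr_V^\lambda$.

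The filtered module $\Mmod_\gamma$ is a direct summand of the $*$-extension of a Hodge module on $U$, and over $U$ the sheaf $F_{k+1}\iota_+\Mmod_\gamma$ consists of the elements of degree $\le k$ in $s$. Saito's formula for the filtration on a $*$-extension (\cite[\S3.2]{Sai88}, \cite[\S2]{Sai90}; see also \cite[\S2.2]{DY}) therefore reads
\begin{equation}\label{eq_def}
F_{k+1}\iota_+\Mmod_\gamma=\sum_{i\ge0}\partial_t^i\cdot\{w\in V^0\iota_+\Mmod_\gamma\mid\deg_sw\le k-i\}.
\end{equation}

From now on, $V^\lambda$ alone refers to $\iota_+\Mmod_0=\shO_X[1/f,s]f^s$. The submodule $\iota_+\shO_X$ carries the induced $V$-filtration. It is free over $\shO_X$ with basis
$$e_j=s(s-1)\cdots(s-j+1)f^{s-j},\qquad j\ge0,$$
and $F_{k+1}\iota_+\shO_X$ is spanned by $e_0,\dots,e_k$. Since the quotient by $\iota_+\shO_X$ is supported on $t=0$, we have $V^\gamma\subseteq\iota_+\shO_X$ for $\gamma>0$. For such $\gamma$, the induced filtration is $F_{k+1}V^\gamma=\{w\in V^\gamma\mid\deg_sw\le k\}$.

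If all roots of $c(s)\in\QQ[s]$ are rational and $\le-\gamma$, then $c(s)$ acts invertibly on $\Gr_V^\lambda$ for every $\lambda<\gamma$. Hence for such $c$,
\begin{equation}\label{eq_cancel}
c(s)w\in V^\gamma\implies w\in V^\gamma.
\end{equation}

The first lemma is \cite[Theorem~A$'$]{MP3}. The possibility of deriving it directly from (\ref{eq_def}) is noted after \cite[Corollary~1.2]{DY}.

\begin{lemma}\label{lem_ev}
For $\gamma>0$, evaluation at $s=-\gamma$ maps $F_{k+1}V^\gamma$ onto $F_k\Mmod_\gamma$.
\end{lemma}

\begin{proof}
On $\iota_+\Mmod_\gamma$, evaluation at $s=0$ takes the coefficient of $\delta$. It thus maps $F_{k+1}\iota_+\Mmod_\gamma$ onto $F_k\Mmod_\gamma$, and it kills the summands with $i>0$ in (\ref{eq_def}). By uniqueness of the $V$-filtration, the substitution $s\mapsto s-\gamma$ carries $V^{\lambda+\gamma}$ onto $V^\lambda\iota_+\Mmod_\gamma$. It therefore carries $F_{k+1}V^\gamma$ onto the summand with $i=0$.
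\end{proof}

Recall that $b_f(s)f^s\in\Dmod_X[s]\cdot f^{s+1}$, and that $b_f(s)=(s+1)\tilde b_f(s)$. The roots of $\tilde b_f$ are negative rational numbers \cite{Kas}, the largest being $-\me$; we put $\me=\infty$ if $\tilde b_f=1$. The minimal exponent enters our proof only through the next lemma. Its equality statement is one implication of \cite[Corollary~C]{MP3}, due to Saito \cite{Sai16} when $\beta=1$.

\begin{lemma}\label{lem_pole}
For rational $\beta\in(0,1]$ and $k\ge0$ we have
$$F_k\Mmod_\beta\subseteq P_k:=\shO_X\cdot f^{-k-\beta},$$
with equality if $k+\beta\le\me$.
\end{lemma}

\begin{proof}
The value of $e_j$ at $s=-\beta$ is a nonzero constant times $f^{-j-\beta}$. Lemma~\ref{lem_ev} thus gives the inclusion, and gives equality once we know that $e_k\in V^\beta$.

Suppose that $k+\beta\le\me$, and choose $m\ge1$ with $f^{s+m}=t^mf^s\in V^\beta$. Iterating the functional equation, we get
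$$\prod_{i=-k}^{m-1}b_f(s+i)\cdot f^{s-k}\in\Dmod_X[s]\cdot f^{s+m}\subseteq V^\beta.$$
The left-hand side equals $c(s)e_k$, where
$$c(s)=(s+1)\cdots(s+m)\prod_{i=-k}^{m-1}\tilde b_f(s+i).$$
The roots of $c$ are at most $\max\{-1,k-\me\}\le-\beta$, so $e_k\in V^\beta$ by (\ref{eq_cancel}).
\end{proof}

\subsection{The graded de Rham complex}
Let $\shT_X$ be the tangent sheaf. For a graded module $N=\bigoplus_{j\ge0}N_j$ over $\Gr^F\Dmod_X={\rm Sym}\,\shT_X$ and for $k\ge0$, consider the Koszul complex
$$K_k(N)=\big[\Omega_X^{n-k}\otimes N_0\to\Omega_X^{n-k+1}\otimes N_1\to\cdots\to\Omega_X^n\otimes N_k\big],$$
placed in degrees $0,\dots,k$. Forms of negative degree are zero. The top cohomology of this complex records the generators of $N$ in degree $k$:
\begin{equation}\label{eq_top}
\mathcal H^kK_k(N)=\omega_X\otimes(N_k/\shT_X\cdot N_{k-1}).
\end{equation}
We abbreviate $K_k(\Gr^F\Mmod_\gamma)$ to $K_k(\Mmod_\gamma)$. In the usual notation, this complex is $\Gr^F_{k-n}{\rm DR}(\Mmod_\gamma)[-k]$.

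The birational description of the Hodge filtration says that for all rational $\gamma>0$ and all $k\ge0$ there is an isomorphism in the derived category of $\shO_X$-modules
\begin{equation}\label{eq_log}
K_k(\Mmod_\gamma)\simeq\derR\mu_*\Omega_\gamma^{n-k}.
\end{equation}
In detail, let $g=f\circ\mu$. The right $\Dmod_Y$-module associated to $\Mmod(g^{-\gamma})$ has a filtered resolution by the induced modules $\Omega_\gamma^\bullet\otimes\Dmod_Y$ \cite[\S\S6--7]{MP2}, which gives $K_k(\Mmod(g^{-\gamma}))\simeq\Omega^{n-k}_\gamma$. The filtered module $\Mmod_\gamma$ is the direct image of $\Mmod(g^{-\gamma})$ \cite[\S8]{MP2}, and graded de Rham complexes commute with proper direct image \cite[2.3.7]{Sai88}.

\section{Main results}

\subsection{Duality between two twists}

\begin{proposition}\label{prop_dual}
Let $\alpha\in(0,1]$ and $\beta=1-\alpha+\epsilon$ be rational, with $0<\epsilon\ll1$. For $0\le p\le n$ we have
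$$\derR\mu_*\Omega^p_\alpha\simeq\derR\sHom_{\shO_X}\big(K_p(\Mmod_\beta),\omega_X\big).$$
\end{proposition}

\begin{proof}
If $a>0$ is a coefficient of $G$, then $\lceil\beta a\rceil=\lfloor a-\alpha a\rfloor+1=a+1-\lceil\alpha a\rceil$. Hence $\lceil\alpha G\rceil+\lceil\beta G\rceil=G+E$, and the wedge product is a perfect pairing of vector bundles
$$\Omega^p_\alpha\otimes\Omega^{n-p}_\beta\longrightarrow\omega_Y\big(E-\lceil\alpha G\rceil-\lceil\beta G\rceil\big)=\omega_Y(-G)\simeq\omega_Y.$$
The last isomorphism holds because $G={\rm div}(g)$. Grothendieck duality for $\mu$ now gives
$$\derR\mu_*\Omega^p_\alpha\simeq\derR\sHom_{\shO_X}\big(\derR\mu_*\Omega_\beta^{n-p},\omega_X\big),$$
and we conclude by (\ref{eq_log}).
\end{proof}

\subsection{Proof of the main result}

\begin{proposition}\label{prop_van}
Let $\alpha\in(0,1]$ be rational, and let $q\ge1$ be an integer with $q>n-\me-\alpha$. Then $R^q\mu_*\Omega^p_\alpha=0$ for all $p$, and $F_q\Mmod_\alpha=F_1\Dmod_X\cdot F_{q-1}\Mmod_\alpha$.
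\end{proposition}

\begin{proof}
By (\ref{eq_top}) and (\ref{eq_log}), the second assertion is the case $p=n-q$ of the first. To prove the first, take $\beta=1-\alpha+\epsilon\in(0,1]$ as in Proposition~\ref{prop_dual}. By the hypothesis on $q$, we can choose $\epsilon$ so small that
$$(n-q-1)+\beta\le\me.$$
We must show that $\sExt^q(K_p(\Mmod_\beta),\omega_X)=0$. The term of degree $j$ in $K_p(\Mmod_\beta)$ is $\Gr_j^F\Mmod_\beta$ tensored with a vector bundle, so it suffices to prove that
\begin{equation}\label{eq_ext}
\sExt^{q+j}_{\shO_X}(\Gr^F_j\Mmod_\beta,\shO_X)=0\quad\text{for all}\quad j\ge0.
\end{equation}

Consider first the pole order filtration, with $P_{-1}=0$. The sheaf $P_j/P_{j-1}$ is isomorphic to $\shO_X$ for $j=0$. For $j\ge1$ it is isomorphic to $\shO_X/(f)$, which has projective dimension $1$. Since $q\ge1$, in both cases
$$\sExt^{q+j}_{\shO_X}(P_j/P_{j-1},\shO_X)=0.$$

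By Lemma~\ref{lem_pole}, we have $F_j\Mmod_\beta=P_j$ whenever $q+j<n$, which gives (\ref{eq_ext}) for these $j$. If $q+j>n$, then (\ref{eq_ext}) holds because $X$ is smooth of dimension $n$. If $q+j=n$, then $F_{j-1}\Mmod_\beta=P_{j-1}$, so $\Gr^F_j\Mmod_\beta$ is a subsheaf of $P_j/P_{j-1}$. Since $\sExt^{n+1}$ vanishes on coherent sheaves, $\sExt^n(\Gr_j^F\Mmod_\beta,\shO_X)$ is then a quotient of $\sExt^n(P_j/P_{j-1},\shO_X)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmB}]
Put $\ell=n-\lceil\me+\alpha\rceil$. An integer $q$ satisfies $q>\ell$ if and only if $q>n-\me-\alpha$. Both theorems therefore follow from Proposition~\ref{prop_van}, provided that $\ell\ge0$. As $D$ is reduced and singular, we have $n\ge2$, so it is enough to know that $\me\le n/2$.

This bound is due to Saito \cite{Sai94}, and it also follows from the proposition. If it failed, we could choose an integer $k\ge1$ and a rational $\gamma\in(0,1]$ with $n/2<k+\gamma\le\me$. Then $k>n-\me-\gamma$, so Proposition~\ref{prop_van} and Lemma~\ref{lem_pole} would give
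$$\shO_X\cdot f^{-k-\gamma}=F_1\Dmod_X\cdot\big(\shO_X\cdot f^{-k+1-\gamma}\big).$$
This says that $f$ and its first derivatives generate the unit ideal, which is impossible since $D$ is singular.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Suppose first that $\alpha\in(0,1]$, and let $\ell=n-\lceil\me+\alpha\rceil$. We show that near $D$, the filtration on $V^\alpha$ itself is generated over $\Dmod_X$ at level $\ell+1$. This suffices, because $\Gr_V^\alpha(\iota_+\shO_X)$ is supported on $D$ and has the quotient filtration. Put
$$N=\bigoplus_{k\ge0}\Gr^F_{k+1}V^\alpha\quad\text{and}\quad T=N/\shT_X\cdot N,$$
graded by $k$. We need $T_q=0$ near $D$ for $q>\ell$. We will see that $s$, which has degree $1$, acts on $\bigoplus_{q>\ell}T_q$ both injectively and nilpotently.

If $w\in F_{k+1}V^\alpha$ vanishes at $s=-\alpha$, then $w=(s+\alpha)w'$ with $\deg_sw'\le k-1$, and $w'\in V^\alpha$ by (\ref{eq_cancel}). Together with Lemma~\ref{lem_ev}, this gives the exact sequences of \cite[Corollary~1.2]{DY}:
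$$0\to F_kV^\alpha\xrightarrow{\ s+\alpha\ }F_{k+1}V^\alpha\to F_k\Mmod_\alpha\to0.$$
The maps are compatible with the action of $\Dmod_X$, so we obtain exact sequences of complexes
$$0\to K_q(N)[-1]\xrightarrow{\ s\ }K_{q+1}(N)\to K_{q+1}(\Mmod_\alpha)\to0.$$
By (\ref{eq_top}) and (\ref{eq_log}), the long exact sequence in cohomology contains
$$R^q\mu_*\Omega_\alpha^{n-q-1}\to\omega_X\otimes T_q\xrightarrow{\ s\ }\omega_X\otimes T_{q+1}.$$
Theorem~\ref{thmB} thus shows that $s\colon T_q\to T_{q+1}$ is injective for all $q>\ell$.

For nilpotence, view $N$ inside $\Gr^F\iota_+\shO_X=\shO_X[z]$, where $z^k$ is the class of $e_k$. Here $s$ acts as $fz$, and a vector field $v$ acts as $v(f)z$. Near any point of $D$, the function $f$ is integral over the ideal $J$ generated by its first derivatives; this classical fact follows from the chain rule and the valuative criterion, see \cite[\S7.1]{HS}. Write $f^m=\sum_{i=1}^ma_if^{m-i}$, with $a_i\in J^i$. Then
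$$(fz)^m=\sum_{i=1}^m(a_iz^i)(fz)^{m-i},$$
and multiplication by $a_iz^i$ is the action of an element of ${\rm Sym}^i\shT_X$. Hence $s^mT=0$, which settles the case $\alpha>0$.

The case $\alpha=0$ follows from the case $\alpha=1$ and the standard fact that the $\Dmod_X$-linear map $\partial_t$ sends $F_k\Gr_V^1(\iota_+\shO_X)$ onto $F_{k+1}\Gr_V^0(\iota_+\shO_X)$. To check this, we argue as in \cite[\S6]{MP4}. Write $u\in F_{k+1}V^0\iota_+\shO_X$ as $he_0+\partial_tu'$, with $h\in\shO_X$ and $u'\in F_k\iota_+\shO_X$. Since $\me>0$, the proof of Lemma~\ref{lem_pole} gives $e_0\in V^{>0}$. Thus $\partial_tu'$ lies in $V^0$ and has the same class as $u$ in $\Gr_V^0$. Finally, $(s+1)u'=-t\partial_tu'\in V^1$, so $u'\in V^1$ by (\ref{eq_cancel}). \qed

\end{document}
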